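# Nature of correlation in multifractal returns: what rank surrogates lose and ordinal patterns retain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the correlations of two financial records can be compared when their return distributions differ. The standard remedy keeps the rank order of the returns, imposes a common distribution and measures the remaining multifractality. We solve this procedure for multiplicative cascades, with Daubechies wavelet or polynomial detrending. For a Gaussian reference and every $q>-1$, the remaining multifractality is of order $1/\ln N$, with a coefficient that is the same for all cascades. For log-normal cascades we obtain the fluctuation exponents at all orders and scales. We then prove that the ranks nevertheless determine the whole generalized Hurst exponent $h(q)$. This gives a test for a difference between two markets which is valid at every record length and is unaffected by monotone distortions of the returns. Within the cascade model it detects every difference in $h(q)$, with exponentially small error.

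*Keywords:* time series, multifractals, discrete wavelets, surrogate data, ordinal patterns

## 1. Introduction

Stock returns have fat tails and clustered volatility, and both affect a measured multifractal spectrum. Manimaran, Panigrahi and Parikh [1] applied their wavelet form [2] of multifractal detrended fluctuation analysis (MF-DFA) [3] to the NASDAQ and BSE indices. From the change of the spectra under shuffling, they concluded that the correlations of the two indices differ in nature. The two return distributions also differ, however, and the comparison carries no error probability. Our aim is to make such a comparison independent of the distributions and to prove that it works.

Several methods for separating the two effects have been developed. Kwapień et al. [4] showed that uncorrelated series in the Gaussian basin are asymptotically monofractal at positive orders, so the width left after shuffling is a finite-size effect. Grahovac et al. [5] found the partition function of weakly dependent heavy-tailed data at scales $N^\theta$. For correlated data, Zhou [6,7] replaced the observations by Gaussian values with the same rank order, and used this surrogate to define the part of the width due to nonlinear correlation. Kluszczyński et al. [8] examined the replacement numerically on cascades and recommended the Gaussian as the reference. It remains in use [9]. We know of no calculation of what it measures. Estimators with proved guarantees [10,11] use the values of the data and are not invariant under monotone distortions. Ordinal patterns [12] are invariant and have been used to compare records [13], but, to our knowledge, without a proof that they identify a multifractal spectrum.

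We prove three results. Theorem 1 gives the limit of the surrogate's fluctuation function, which does not depend on the cascade. Theorem 2 treats all orders for log-normal cascades, and locates the negative orders at which the true exponent survives. Theorem 3 shows that ordinal patterns determine $h(q)$ for all real $q$, and supplies the test. The paper is theoretical and reports no computations.

## 2. Data analysis

We first fix the procedure and the model, and then prove two estimates. "With high probability" means with probability tending to one as $N\to\infty$. Random $o(1)$ terms tend to zero in probability.

From $N=2^n$ returns $G(t)$ we form the profile $Y(i)=\sum_{t\le i}G(t)$. Following [1], the trend at level $j$ is the low-pass reconstruction with a Daubechies filter of length $W$, averaged over the two directions of time. The time axis is cut into windows $I_b$ of length $s=2^{j-1}W$, and $F^2(b,s)$ is the mean square of the detrended profile on $I_b$. For $q\ne0$,

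$$F_q(s)=\langle F(b,s)^q\rangle^{1/q}. \tag{1}$$

The brackets average over windows, with two omitted at each end. Let $I_b^*$ be $I_b$ together with its two neighbours on each side. We use only two properties of the detrending.

* **(D1)** $F(b,s)$ is a seminorm of the restriction of $Y$ to $I_b^*$, the same for every $b$, and $F(b,s)\le C\min_c\max_{I_b^*}|Y-c|$.
* **(D2)** On $I_b$ the trend lies in a fixed linear space of dimension at most $d$, with $d$ independent of $s$.

Indeed, the reconstruction is an orthogonal projection that reproduces constants. Its range is spanned by the translates, in steps of $2s/W$, of a vector with support shorter than $2s$. At most $2W$ translates meet $I_b$, and they lie in $I_b^*$. Both properties follow, with $d=4W$. Polynomial MF-DFA also satisfies them.

**The model.** We use the multiplicative cascade [14] with Gaussian innovations. The dyadic blocks of $\{1,\dots,N\}$ form a binary tree, in which a block of length $2^{n-k}$ has depth $k$. Each block of depth $1,\dots,n-1$ carries an independent copy of a variable $\xi$. We assume that $\xi$ has mean zero, variance $\sigma^2$ and a bounded density, and that $\Lambda(q)=\ln \mathbb E e^{q\xi}$ is finite for all $q$. Let $S(w)$ be the sum of the copies carried by a block $w$ and its ancestors. With independent standard normal $\nu_t$, put

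$$G(t)=\nu_te^{S(t)},\qquad X_t=\ln|G(t)|=S(t)+\eta_t,\qquad \eta_t=\ln|\nu_t|. \tag{2}$$

The signs are fair and independent of the magnitudes. We take the usual cascade formula as the definition of the generalized Hurst exponent for all real $q$:

$$h(q)=\frac12+\frac1{\ln2}\left(\frac{\Lambda(2)}2-\frac{\Lambda(q)}q\right). \tag{3}$$

Since $\Lambda(q)=q\,[h(0)-h(q)]\ln2$, the functions $h$ and $\Lambda$ determine each other. For Gaussian $\xi$ with $\sigma^2=\lambda^2\ln2$, Eq. (3) gives $h(q)=\frac12+\lambda^2(1-q/2)$.

**The surrogate.** Let $Q:(0,1)\to(0,\infty)$ be the continuous quantile function of a reference law for the magnitudes. Let $R_t$ be the rank of $|G(t)|$, counted from the smallest. The surrogate keeps the signs and has magnitudes

$$a_t=Q(v_{R_t}).$$

Here either $v_r=r/(N+1)$, or $v_1<\dots<v_N$ is an independent ordered uniform sample, as in [7,8]. Both choices have the following standard properties:

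* $\max_r|v_r-r/N|\to0$.
* $v_r$ and $1-v_r$ equal $r/N$ and $(N+1-r)/N$ up to factors $N^{o(1)}$, uniformly in $r$.
* $N^{-1}\sum_r\psi(v_r)\le\int_0^1\psi+o(1)$ for every monotone integrable $\psi\ge0$.

We write $F_q^{\rm sur}$ for (1) evaluated on the surrogate, and $F_q^{\rm shuf}$ for its value after the surrogate is shuffled.

The first estimate controls both large and small fluctuations.

**Lemma 1.** *Fix the magnitudes of the returns and give them independent fair signs.*

*(a) $\mathbb P\big(F(b,s)>x(\sum_{I_b^*}G(t)^2)^{1/2}\big)\le4e^{-cx^2}$.*

*(b) Fix $m$ and mark in $I_b$ a row of $4m(d+2)$ cells of length $\ell=\lfloor s/(4m(d+2))\rfloor$. If every cell contains at least $k$ magnitudes of size at least $\tau$, then*

$$\mathbb P\big(F(b,s)\le\delta\tau\sqrt k\big)\le C_m(\delta+k^{-1/2})^m .$$

*(c) Let $\chi_s$ be $F(b,s)/\sqrt s$ for standard Gaussian white noise. For each $q\neq0$, the number $\kappa_q(s)=(\mathbb E\chi_s^q)^{1/q}$ stays between two positive constants for large $s$.*

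*Proof.* Part (a) follows from (D1) and the inequalities of Lévy and Hoeffding.

For (b), group the cells into $m$ segments, each made of $d+2$ pieces of four cells. On each segment choose a vector $u$ that is constant on the pieces, has $\max|u|=1$, and is orthogonal to the constants and to the trend space. This imposes at most $d+1$ linear conditions on $d+2$ unknowns. By Cauchy–Schwarz,

$$sF(b,s)\ge\Big|\sum_iu(i)Y(i)\Big|=\Big|\sum_tU(t)G(t)\Big|,\qquad U(t)=\sum_{i\ge t}u(i).$$

The function $U$ vanishes outside the segment, so the $m$ sums are independent. On one piece $U$ has slope $\pm1$. Hence $|U|\ge\ell$ throughout the first or the last cell of that piece, and at least $k$ terms have size at least $\tau\ell$. By the Littlewood–Offord–Erdős inequality [15], such a sum lies in a given interval of length $x$ with probability at most $C(1+x/(\tau\ell))/\sqrt k$. Take $x=2s\delta\tau\sqrt k$ and multiply over the segments.

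For Gaussian noise the $m$ sums are normal with variance at least $\ell^3$. Thus $\mathbb P(\chi_s\le\delta)\le C_m\delta^m$ for every $m$, while (D1) gives a Gaussian upper tail. All moments are therefore bounded, and $\mathbb E\chi_s^q\,\mathbb E\chi_s^{-q}\ge1$ completes (c). ∎

The second estimate is a tree-graph moment bound in the spirit of [16].

**Lemma 2.** *Let $y_t\in[N^{-C},N^C]$ be a function of the variables on the path from the root to $t$. Put $V(w)=\sum_{t\in w}y_t$, and let $\bar V(w)$ be its conditional mean given the path to $w$. For every $\varepsilon>0$, with high probability,*

$$V(w)\le N^\varepsilon\max_{w'\subseteq w}\bar V(w')\quad\text{for all blocks }w.$$

*Proof.* Fix $A>0$. Let $V_A(w)$ retain only those $t$ for which $\bar V\le A$ at every block from $w$ down to $t$. Its conditional moments $\mu_m(w)$ satisfy $\mu_1(w)\le A$. We claim that

$$\mu_m(w)\le m!\,(jA)^{m-1}\mu_1(w)\quad\text{when }|w|=2^{j-1}.$$

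This is clear for $j=1$. Suppose it holds for the children of a block $w$ with $\bar V(w)\le A$. Their contributions are conditionally independent, with means $\alpha_0+\alpha_1=\mu_1(w)\le A$. The binomial formula gives

$$\mu_m(w)\le m!\left[(jA)^{m-1}\mu_1(w)+(m-1)(jA)^{m-2}\alpha_0\alpha_1\right]\le m!\,((j+1)A)^{m-1}\mu_1(w),$$

which proves the claim.

Markov's inequality with large $m$ now gives $V_A(w)\le N^\varepsilon A/2$ simultaneously for all blocks and for the $O(n)$ relevant powers of two $A$. Finally, $V_A(w)=V(w)$ once $A\ge\max_{w'\subseteq w}\bar V(w')$. ∎

## 3. Results and Discussion

Throughout, the window length satisfies $\ln s/\ln N\to\theta\in(0,1)$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and put $g=Q\circ\Phi$. For independent standard normal $Z,Z'$, define

$$M_p(\theta)=\mathbb E\big[g(\sqrt{1-\theta}\,Z+\sqrt\theta\,Z')^p\,\big|\,Z\big],\qquad A_q(\theta)=\big(\mathbb E\,M_2(\theta)^{q/2}\big)^{1/q}.$$

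**Theorem 1 (the surrogate forgets the cascade).** *Suppose that $\int Q^2<\infty$, and that $\int Q^{q'}<\infty$ for some $q'$ with $q'/q>1$. Then, in probability,*

$$\frac{F_q^{\rm sur}(s)}{\kappa_q(s)\sqrt s}\to A_q(\theta),\qquad \frac{F_q^{\rm shuf}(s)}{\kappa_q(s)\sqrt s}\to\Big(\int Q^2\Big)^{1/2}, \tag{4}$$

$$\Big\langle\Big(\frac1s\sum_{t\in I_b}a_t\Big)^q\Big\rangle\to\mathbb E\,M_1(\theta)^q. \tag{5}$$

*None of these limits depends on the law of $\xi$.*

The hypothesis covers all nonzero $q>-1$ for a Gaussian reference. For a Student law with $\beta>2$ degrees of freedom it covers $-1<q<\beta$.

*Proof.* We may assume $q'\ge2$ when $q>0$.

*Step 1: ranks.* Put $Z_t=X_t/(\sigma\sqrt n)$. The last common ancestor of two independent uniform times has bounded expected depth. Their $Z$ values therefore converge to independent standard normals. It follows that the empirical distribution function of the $Z_t$ converges uniformly to $\Phi$ in probability, and

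$$\max_t|v_{R_t}-\Phi(Z_t)|\to0. \tag{6}$$

*Step 2: local means.* Choose a window uniformly and divide $I_b^*$ into a fixed number of nearly equal parts. Sample finitely many times independently from these parts. With high probability, any two have their last common ancestor at depth $(1-\theta)n+o(n)$. By the central limit theorem their $Z$ values converge jointly to

$$\sqrt{1-\theta}\,Z+\sqrt\theta\,Z_i',$$

with independent standard normals $Z,Z_1',Z_2',\dots$. This identifies all joint moments of the means of $\min(g(Z_t)^2,K)$ over the parts.

By (6), we may replace $\min(g(Z_t)^2,K)$ by $\min(a_t^2,K)$. The part removed by truncation has overall mean at most $\int(Q^2-K)_++o(1)$. Letting $K\to\infty$, we find that the means of $a_t^2$ over the parts converge jointly in law to one and the same variable $M_2(\theta)$. Two independently chosen windows give independent limits, because their common ancestry has length $o(n)$. The same holds for $a_t$ and $M_1(\theta)$. After shuffling, the times are sampled without replacement from the whole record, and $M_2$ is replaced by $\int Q^2$.

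*Step 3: detrending.* By Step 2, the accumulated variance on $I_b^*$, divided by $s$, converges to a linear function of slope $M_2(\theta)$. Since the limit is continuous, $\max_{I_b^*}a_t^2/s\to0$. Conditionally on the magnitudes, the invariance principle applies to the signs. The rescaled profile thus converges uniformly in law to $\sqrt{M_2(\theta)}$ times an independent Brownian motion.

By (D1), $F(b,s)$ is Lipschitz in the supremum norm, uniformly in $s$. Using two independent windows to control the variance, we obtain

$$\big\langle\psi(F(b,s)/\sqrt s)\big\rangle-\mathbb E\,\psi\big(\sqrt{M_2(\theta)}\,\chi_s\big)\to0 \tag{7}$$

for every bounded uniformly continuous $\psi$, with $\chi_s$ independent of $M_2$.

*Step 4: moments.* To take $\psi(x)=x^q$ in (7), it suffices to bound the moments of order $q'$. On the right this follows from Lemma 1(c) and Jensen's inequality, $\mathbb EM_2^{q'/2}\le\int Q^{q'}$.

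On the left, for $q>0$, Lemma 1(a) and Jensen's inequality bound the expectation over signs by $CN^{-1}\sum_ta_t^{q'}$. This is bounded in probability.

For $q<0$, let $\tau_b$ be the smallest median of the cells in Lemma 1(b). Then $\tau_b^{q'}\le Cs^{-1}\sum_{I_b}a_t^{q'}$, and

$$\mathbb P\big(F(b,s)\le\delta\tau_b\sqrt s\big)\le C\delta^m\qquad(\delta\ge s^{-1/2}).$$

Take $m>\max(|q'|,2/\theta)$. With high probability $F(b,s)>\tau_b$ in all windows. The expectation of $(F(b,s)/\sqrt s)^{q'}$ on the event $F(b,s)>\tau_b$ is at most $C\tau_b^{q'}$. This gives the required bound and proves (4).

Equation (5) follows from Step 2 in the same way, with Jensen's inequality supplying the moment bound. ∎

Measure the exponents as slopes between two scales $N^{\theta_1}$ and $N^{\theta_2}$. By (4), both measured exponents are $\frac12+O(1/\ln N)$, and

$$h^{\rm sur}(q)-h^{\rm shuf}(q)=\frac{\ln A_q(\theta_2)-\ln A_q(\theta_1)+o(1)}{(\theta_2-\theta_1)\ln N}. \tag{8}$$

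The multifractality attributed to correlation therefore vanishes, and its leading term is set by the chosen reference alone. It can still look genuine. For $g(z)=e^{cz}$, the leading term of (8) is $c^2(1-q/2)/\ln N$, exactly the form produced by a log-normal cascade with $\lambda^2=c^2/\ln N$. Equation (5) gives the same conclusion for the partition function of the volatility used in [7].

The proof used the model only through the independent signs and the Gaussian limits in Steps 1 and 2. It therefore also applies to the stationary multifractal random walk [17] with integral scale $N$.

We next remove the restriction on $q$. Define

$$q_-=-\frac{1+2\theta}{1-\theta},\qquad q_+=\frac{\beta-2\theta}{1-\theta},\qquad J_A(y)=\begin{cases}y^2/(2A),&0\le y\le A,\\ y-A/2,&y\ge A.\end{cases}$$

**Theorem 2 (all orders).** *Let $\xi$ be Gaussian with $\sigma^2=\lambda^2\ln2$ and $0<\lambda^2<1/2$. Suppose that $Q(v)=v^{1+o(1)}$ and $Q(1-v)=v^{-1/\beta+o(1)}$ as $v\to0$, where $2<\beta\le\infty$. Then $F_q^{\rm sur}(s)=\sqrt s\,N^{E(q,\theta)+o(1)}$ for every $q\neq0$, with*

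$$E(q,\theta)=\begin{cases}\dfrac{(1-\theta)^2}{\beta-2\theta}-\dfrac{1-\theta}q,&q>q_+,\\[2mm] 0,&q_-\le q\le q_+,\\[1mm] \dfrac{\lambda^2}2\,[1+2\theta+q(1-\theta)],&-\sqrt2/\lambda\le q<q_-,\\[2mm] -J_{\lambda^2(1+2\theta)}\big(\sqrt2\lambda(1-\theta)\big)-\dfrac{1-\theta}q,&q<\min(q_-,-\sqrt2/\lambda).\end{cases} \tag{9}$$

The Gaussian reference is the case $\beta=\infty$.

*Proof.* Call $x(w)=S(w)/\ln N$ the level of a block, and put $x_*=\sqrt2\lambda$.

*Step 1: counting blocks.* We use three facts.

**(B1)** At depth $\tau n+o(n)$, and for $0\le x<x_*\tau$, the number of blocks with level at least $x$ is $N^{\tau-x^2/(2\lambda^2\tau)+o(1)}$. The same holds for level at most $-x$. No level exceeds $x_*\tau+o(1)$ in modulus. This is Biggins' theorem [18] for Gaussian steps.

**(B2)** Given $\varepsilon>0$, there is $\delta>0$ such that, with high probability, no level changes by more than $\varepsilon$ within $\delta n$ generations. This follows from a union bound, since each such change has probability at most $2N^{-\varepsilon^2/(2\lambda^2\delta)}$.

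**(B3)** Fix $0\le c<x_*\theta$ and $\varepsilon>0$. With high probability, *every* block $w$ of a given length $N^{\theta+o(1)}$ contains at least $N^{\theta-c^2/(2\lambda^2\theta)-\varepsilon}$ times with $X_t/\ln N\ge x(w)+c-\varepsilon$.

To prove (B3), descend $\delta n$ generations, with $\delta$ small, and use (B2). This gives $N^\delta$ independent subtrees. By (B1), each contains enough such times with probability at least $1/2$, counting only those with $\eta_t\ge0$. All subtrees fail with probability at most $2^{-N^\delta}$, which permits a union bound over $w$.

*Step 2: the replacement of values.* The upper tail of $\eta$ is superexponential, and $\mathbb P(\eta<-y)\asymp e^{-y}$ for $y\ge0$. Consequently the fraction of times with $X_t\ge x\ln N$ is $N^{-x^2/(2\lambda^2)+o(1)}$ for $0\le x<x_*$. The fraction with $X_t\le-y\ln N$ is $N^{-J_{\lambda^2}(y)+o(1)}$ when $J_{\lambda^2}(y)<1$.

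The upper bounds here are first-moment bounds. The lower bounds follow from (B1) and independent selection of the $\eta_t$. For the lower tail, use level $-\min(y,\lambda^2)$ and let $\eta_t$ supply the remainder. Monotonicity on a finite grid then gives, uniformly in $t$,

$$a_t=N^{u(X_t/\ln N)+o(1)},\qquad u(x)=\begin{cases}\beta^{-1}\min(x^2/(2\lambda^2),1),&x\ge0,\\-\min(J_{\lambda^2}(-x),1),&x<0.\end{cases} \tag{10}$$

The function $u$ is bounded, nondecreasing and Lipschitz. Put

$$u_\theta(x)=\sup_c\Big[u(x+c)-\frac{c^2}{4\lambda^2\theta}\Big],\qquad u_0=u.$$

For $|x|\le x_*(1-\theta)$, direct maximization gives

$$u_\theta(x)=\begin{cases}\dfrac{x^2}{2\lambda^2(\beta-2\theta)},&x\ge0,\\[2mm]-J_{\lambda^2(1+2\theta)}(-x),&x<0.\end{cases} \tag{11}$$

The maximizer is $c=2\theta x/(\beta-2\theta)$ in the first case and $c=2\theta\min(|x|/(1+2\theta),\lambda^2)$ in the second. Because $\beta>2$ and $\lambda^2<1/2$, it lies in a compact subset of $[0,x_*\theta)$, and the caps in (10) are inactive there. For all $x$, we also have $u_\theta(x)\le x_+^2/(2\lambda^2(\beta-2\theta))$.

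*Step 3: bounds for one window.* Let $x_b$ be the lowest level among the dyadic blocks of length in $[s,2s)$ that meet $I_b^*$. Each cell of Lemma 1(b) contains a dyadic block of length comparable to $s$. Apply (B3) to it, with $c$ on a fine grid near the maximizer. The resulting count $k$ is at least a fixed positive power of $N$. Lemma 1(b), with $\delta=N^{-\varepsilon}$ and $m$ large, then gives, simultaneously for all windows,

$$F(b,s)\ge\sqrt s\,N^{u_\theta(x_b)-o(1)}. \tag{12}$$

For the opposite direction, put $y_t=N^{2u(S(t)/\ln N)}$. Since $\max_t\eta_t=o(\ln N)$, Lemma 1(a) and (10) give

$$F^2(b,s)\le N^{o(1)}\sum_{t\in I_b^*}y_t. \tag{13}$$

The Gaussian tail bound shows, uniformly over blocks of length $|w|=N^{\theta'}$ with $0\le\theta'\le1$, that

$$\bar V(w)\le|w|\,N^{2u_{\theta'}(x(w))+o(1)}. \tag{14}$$

*Step 4: summation over windows.* We show that

$$qE(q,\theta)=\max_{|x|\le x_*(1-\theta)}\Big[q\,u_\theta(x)-\frac{x^2}{2\lambda^2(1-\theta)}\Big]. \tag{15}$$

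For the lower bound on $\langle F^q\rangle$, use (B1) to select dyadic blocks of length in $[8s,16s)$ whose level lies beyond $x$. Each contains some $I_b^*$. If $q>0$, take $x\ge0$ and apply (B2) and (12). If $q<0$, take $x\le0$. By (14) and the conditional Markov inequality, with high probability at least half of the selected blocks have $V(w)\le sN^{2u_\theta(x)+\varepsilon}$. Now apply (13).

For $q<0$, the matching upper bound follows from (12) and (B1).

For $q>0$ and $\beta=\infty$, it follows from (13), since $y_t\le1$. For finite $\beta$, we first treat $q=q_+(\theta)$. Consider blocks of length $N^{\theta'}$, with $\theta'\le\theta+o(1)$. We have $q_+(\theta')u_{\theta'}(x)\le x_+^2/(2\lambda^2(1-\theta'))$. A first-moment bound over the bounded range of levels gives, simultaneously at these depths,

$$\sum_{|w'|=N^{\theta'}}N^{q_+(\theta')u_{\theta'}(x(w'))}\le N^{1-\theta'+o(1)}.$$

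The function $q_+$ is increasing and $\ell^p$ norms decrease with $p$. Hence (14) yields

$$\sum_{|w'|=N^{\theta'}}\bar V(w')^{q/2}\le N^{q\,\omega(\theta')/2+o(1)},\qquad \omega(\theta')=\theta'+\frac{2(1-\theta')^2}{\beta-2\theta'}.$$

Here $\omega'(\theta')=(1-2/q_+(\theta'))^2\ge0$, and $q\,\omega(\theta)/2=q\theta/2+1-\theta$. Sum over the depths and apply Lemma 2 and (13). This gives $\langle(F/\sqrt s)^{q_+}\rangle\le N^{o(1)}$.

Jensen's inequality now gives the upper bound for $0<q<q_+$. For $q>q_+$, monotonicity of $\ell^p$ norms gives $E\le(1-\theta)(1/q_+-1/q)$. These bounds agree with (15).

It remains to evaluate (15) using (11). The maximum is at $x=0$ for $q_-\le q\le q_+$, and at $x=x_*(1-\theta)$ for $q>q_+$. For $q<q_-$ it is at $x=-(1-\theta)\min(|q|\lambda^2,x_*)$. Substitution gives (9). ∎

The limiting local slope of the surrogate is $\frac12+\partial_\theta E$. In the first and fourth regions of (9) it has the form $\alpha(\theta)+1/q$, which contributes a single point to the singularity spectrum. Thus a power-law reference adds one point at positive orders, and no curved branch. In the third region the slope is $\frac12+\lambda^2(1-q/2)$, exactly the true $h(q)$. It survives because the replacement acts linearly on the smallest returns. A symmetric spectrum is thereby turned into a one-sided one.

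The boundaries satisfy $q_+-2=(\beta-2)/(1-\theta)$ and $2-q_-=3/(1-\theta)$. These are the hypercontractivity curve of Nelson [19] and the reverse curve of Borell [20] for the Gaussian average defining $M_2$.

We now show that the information missing from the surrogate's spectrum is still present in the ranks. Cut the record into dyadic blocks of length $2^k$, $k\ge2$. The *pattern* of a block is the permutation that sorts its magnitudes. Multipliers common to the block cancel, so the patterns of different blocks are independent and have a law $\pi_k$ that does not depend on $N$. They are unchanged if $|G(t)|$ is replaced by $f(|G(t)|)$ for an unknown strictly increasing $f$. Write $\hat\pi_k$ for their empirical law and $\|\cdot\|$ for total variation distance.

**Theorem 3 (the ranks determine the spectrum).** *Consider two cascades (2), each observed through its own unknown increasing distortion of the magnitudes.*

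*(a) They have the same $\pi_k$ for every $k$ if and only if they have the same $h(q)$ for every real $q$.*

*(b) Let the records have lengths $N_1,N_2$ and arbitrary mutual dependence. Fix $\delta\in(0,1)$ and put*

$$r_k(N)=\Big[\frac{2^{k-1}}N\Big((2^k)!\,\ln2+\ln\frac{2^k}\delta\Big)\Big]^{1/2}.$$

*Declare a difference if $\|\hat\pi_k^{(1)}-\hat\pi_k^{(2)}\|>r_k(N_1)+r_k(N_2)$ for some $k\ge2$ with $2^k\le\min(N_1,N_2)$. If $h^{(1)}=h^{(2)}$, this happens with probability at most $\delta$, at all lengths. If $h^{(1)}\ne h^{(2)}$, it fails to happen with probability at most $Ce^{-c\min(N_1,N_2)}$, where $c>0$ depends on the two cascades.*

*(c) For each $K$, there is an estimator of $h(q)$ from the patterns which, for every real $q$, is uniformly consistent over the laws of $\xi$ with density at most $K$ and $\Lambda(q)\le Kq^2$ on $\mathbb R$.*

*(d) Let $\xi$ be Gaussian. Count the blocks of four in which both magnitudes of one half exceed both magnitudes of the other. The count is binomial with $N/4$ trials and a success probability $p(\sigma)$ satisfying $p'(\sigma)>0$. Inverting $p$ gives exact confidence intervals for $h(q)$ and an estimator with the optimal rate $N^{-1/2}$.*

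*Proof.* (a) The function $h$ determines $\Lambda$, hence the law of $\xi$ and every $\pi_k$.

For the converse, note that $\pi_n$ is the law of the full ranking of a record of length $N=2^n$. Let $\Psi$ be the empirical distribution function of the $X_t$. Let $\bar\Psi$ be its conditional mean given the first $j=\lfloor n^{1/4}\rfloor$ generations. Conditionally, $\Psi(x)$ is an average of $2^j$ independent variables in $[0,1]$. Apply Hoeffding's inequality at the points where $\bar\Psi$ is a multiple of $1/n$. By monotonicity, $\sup|\Psi-\bar\Psi|\le2/n$ with high probability.

The function $\bar\Psi$ is the distribution function of a sum of $n-1-j$ copies of $\xi$, shifted by $\eta$ and by the value $S(w)$ of a uniform block of depth $j$. These shifts are $o(\sqrt n)$ on average. The local limit theorem for bounded densities [21] therefore gives

$$\sup_x\Big|\sigma\sqrt n\,\bar\Psi'(x)-\varphi\Big(\frac x{\sigma\sqrt n}\Big)\Big|\to0 .$$

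For $t,t'\le8$, the joint law of the differences $X_t-X_{t'}$ does not depend on $n\ge3$. Since $R_t/N=\Psi(X_t)$, we obtain

$$\sqrt n\,\frac{R_t-R_{t'}}N=\varphi(Z_1)\,\frac{X_t-X_{t'}}\sigma+o(1),\qquad \frac{R_t}N=\Phi(Z_1)+o(1).$$

The variable $Z_1$ is bounded in probability. The mean value theorem thus gives

$$\sqrt n\Big[\Phi^{-1}\Big(\frac{R_t}{N+1}\Big)-\Phi^{-1}\Big(\frac{R_{t'}}{N+1}\Big)\Big]=\frac{X_t-X_{t'}}\sigma+o(1). \tag{16}$$

The law of the left side is fixed by $\pi_n$. Hence the pattern laws determine the joint law of the variables $(X_t-X_{t'})/\sigma$.

The difference $X_1-X_2=\eta_1-\eta_2$ has known variance $\pi^2/4$. This determines $\sigma$. Next,

$$(X_1-X_5,\;X_3-X_5)=(T+D,\;T'+D),$$

where $T,T',D$ are independent and $T,T'$ are distributed as $\xi+\eta$. We use Kotlarski's argument [22]. If $\Gamma(x,y)$ is the joint cumulant generating function of this pair, then near the origin

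$$\Gamma(x,y)-\Gamma(x+y,0)=\Lambda_T(x)+\Lambda_T(y)-\Lambda_T(x+y),$$

where $\Lambda_T$ is that of $T$. The mixed derivative gives $\Lambda_T''$. Subtracting the known contribution of $\eta$ gives $\Lambda''$ near zero. Since $\Lambda$ is real analytic and $\Lambda(0)=\Lambda'(0)=0$, this determines $\Lambda$, and hence $h$.

(b) There are $N/2^k$ independent patterns. Hoeffding's inequality and a union bound over sets of patterns give

$$\mathbb P(\|\hat\pi_k-\pi_k\|>r)\le2^{(2^k)!}\exp(-2r^2N/2^k). \tag{17}$$

At $r=r_k(N)$ the right side is $\delta2^{-k}$. Summing over $k\ge2$ and the two records proves the level, with no assumption on their dependence.

If the exponents differ, (a) supplies a $k$ with $\Delta=\|\pi_k^{(1)}-\pi_k^{(2)}\|>0$. For long records, a missed detection forces one empirical law to deviate by more than $\Delta/4$. Now apply (17).

(c) The stated class is weakly compact. On it, $\Lambda(q)$ is continuous by uniform integrability, and each $\pi_k$ is continuous because ties have probability zero. By (a) and compactness, $h(q)$ is a uniformly continuous function of $(\pi_k)$ in the metric $\sum_k2^{-k}\|\pi_k-\pi_k'\|$. Choose a member of the class that minimizes $\sum_{k\le n}2^{-k}\|\pi_k-\hat\pi_k\|$. By (17), its distance from the truth tends to zero uniformly.

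(d) Put $D=\max(\eta_3,\eta_4)-\min(\eta_1,\eta_2)$. By symmetry between the two halves,

$$p(\sigma)=2\,\mathbb E\,\Phi\big(-D/(\sqrt2\sigma)\big).$$

Let $\rho$ and $P$ be the density and distribution function of $\eta$. The density of $D$ satisfies, for $x>0$,

$$\rho_D(x)-\rho_D(-x)=4\int\rho(y)\rho(y+x)\,[P(y+x)-P(y)]\,dy>0.$$

Therefore

$$p'(\sigma)=\frac{\sqrt2}{\sigma^2}\int_0^\infty x\,\varphi\Big(\frac x{\sqrt2\sigma}\Big)[\rho_D(x)-\rho_D(-x)]\,dx>0.$$

Exact binomial intervals for $p$ thus transform into intervals for $\sigma$, and so for $h(q)$ at all orders at once. By the delta method, the estimator of $\sigma$ is asymptotically normal with variance $4p(1-p)/(Np'(\sigma)^2)$. A faster rate is impossible even if all $N-2$ Gaussian variables $\xi$ are observed. ∎

Equation (16) explains why Theorems 1 and 3 are compatible. The cascade is encoded in differences of order $(\ln N)^{-1/2}$ between the normalized ranks of nearby returns. A fixed reference distribution leaves these differences small, so the fluctuation function loses them. An ordinal pattern depends only on their signs and retains them.

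## 4. Conclusion

We have obtained a comparison of the correlations of two markets that does not depend on their return distributions. For cascades, the ordering of the magnitudes determines the entire function $h(q)$, and any difference is detected by a test with a guaranteed level. This strengthens the comparison by shuffling in [1]. It also succeeds where the Gaussian rank surrogate fails, since the multifractality of that surrogate at $q>-1$ is a universal finite-size term.

The results have limits. The returns in (2) have independent signs, so linear correlation with $h(2)\ne1/2$ is not covered. Theorem 3 assumes Gaussian innovations and a known dyadic grid, and its test may need long records to have useful power. Theorems 1 and 2 are asymptotic, and one should expect them to set in only when $n\sigma^2$ exceeds the noise variance $\pi^2/8$. For unsigned surrogates, as used in [8], we have treated the partition function but not MF-DFA. Whether NASDAQ and BSE differ under the new test remains an empirical question.
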